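\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\gs}{\Phi_{\mathrm{gs}}}

\title{A Short Proof of the Bach--Klopp--Zenk Theorem\\
on the Photoelectric Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

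\begin{document}
\maketitle

\begin{abstract}
We consider the model of Bach, Klopp, and Zenk, in which an atom with one
bound state is ionized by a cloud of $N$ photons, and we give a short proof
of their formula for the ejected charge.

We write down an explicit approximate solution of the Schr\"odinger equation
and check that its defect is integrable in time. Under the original
hypotheses, this determines the charge up to an error of third order in the
coupling constant, uniformly in the time at which the cloud is prepared.
\end{abstract}

\section{Introduction}

Einstein predicted in 1905 \cite{Einstein}, and Millikan confirmed in 1916
\cite{Millikan}, that light of frequency $\nu$ releases electrons of binding
energy $\Delta E$ with maximal kinetic energy
\begin{equation}\label{einstein}
T_{\max} \ = \ h\nu-\Delta E ,
\end{equation}
whatever its intensity. Bach, Klopp, and Zenk \cite{BKZ} derived this law, to
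leading order in the coupling constant $g$, for a model atom in a quantized
radiation field. They also showed that the contributions of the individual
photons add up. The purpose of the present paper is a simpler proof of their
main result, \cite[Thm.~I.1]{BKZ}. The simplification has two sources.

\begin{itemize}
\item
We compare the true evolution with one explicit function of time, and we apply
Duhamel's formula to the interacting dynamics only once. There is no time
cutoff to optimize, and all preparation times of the photon cloud are treated
together.

\item
We control the cloud by the \emph{number} of photons above a fixed small
energy, rather than by powers of the field energy. The eigenvalue equation
shows directly that this number has a geometric tail in the ground state.
This replaces both the almost analytic functional calculus and the
higher-order energy estimates of \cite{BKZ}.
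\end{itemize}

The model is recalled in Sect.~\ref{sec-model}, and the results are stated and
compared with the literature in Sect.~\ref{sec-results}. They are proved in
Sect.~\ref{sec-proof}, using three elementary lemmas whose proofs make up
Sect.~\ref{sec-tech}.

\subsection{The Model}\label{sec-model}

\subsubsection{Atom, Field, and Interaction}

The setting is that of \cite{BKZ}. The atom has the state space
$\cH_{el}=L^2(\RR^3)\oplus\CC$ and the Hamiltonian $H_{el}=-\Delta\oplus e_0$,
with $e_0<0$. We write $P_c$ and $P_d$ for the projections onto the two
summands, and we identify $\psi\in L^2(\RR^3)$ with $\psi\oplus0$. The field is
described by the bosonic Fock space $\cF=\bigoplus_{n\ge0}\cF^{(n)}$ over
$L^2(\RR^3)$, with vacuum $\Omega$ and energy
$H_f=\int\omega(k)\,a^*(k)a(k)\,d^3k$, where $\omega(k)=|k|$. On
$\cH=\cH_{el}\otimes\cF$ we set
\begin{equation}
H_g=H_0+gW,\qquad H_0=H_{el}+H_f,\qquad
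W=\int\big\{G(k)\otimes a^*(k)+G(k)^*\otimes a(k)\big\}\,d^3k .
\end{equation}
The $G(k)$ are bounded operators on $\cH_{el}$ with $P_d\,G(k)\,P_d=0$. Hence
\begin{equation}\label{rho}
G(k)^*(0\oplus1)\ =\ \rho(\cdot,k)\oplus0
\end{equation}
for some $\rho(\cdot,k)\in L^2(\RR^3)$. A hat denotes the unitary Fourier
transform in the electron variable $x$, and $\la x\ra=(1+|x|^2)^{1/2}$.

\subsubsection{Assumptions}

\begin{hypothesis}\label{H1}
For some integer $K\ge2$ and some $\gamma>3/2$, we have
$G\in C^K[\RR^3;\cB(\cH_{el})]$ and
$\int(1+\omega(k)^{-1})\,J(k)^2\,d^3k\le1$, where
\[
J(k):=\max_{|\alpha|\le K}\|\partial_k^\alpha G(k)\|
+\|(|x|^\gamma\oplus1)\,G(k)\|+\|G(k)\,(|x|^\gamma\oplus1)\| .
\]
\end{hypothesis}

By the standard bound \eqref{standard} below and the Kato--Rellich theorem,
$H_g$ is then selfadjoint on $\dom[H_0]$, and $E_0:=\inf\sigma(H_g)$ is finite.

\begin{hypothesis}\label{H2}
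For small $g>0$ there is a unit vector $\gs$ with $H_g\gs=E_0\gs$ and
$\|P_\Omega^\perp\gs\|=\cO(g)$, where
$P_\Omega=\one\otimes|\Omega\ra\la\Omega|$.
\end{hypothesis}

These are the two hypotheses of \cite{BKZ}. We put
$\Phi_0:=(0\oplus1)\otimes\Omega$ and choose the phase of $\gs$, which affects
none of the results, such that $\la\Phi_0|\gs\ra\ge0$.

\subsection{Results and Discussion}\label{sec-results}

\subsubsection{Transported Charge and Photon Clouds}

For $R>0$ and a measurable set $\cT\subseteq\RR^3$ of electron momenta, let
$F_R=\one_{\{|x|\ge R\}}\oplus0$ and $T_\cT=\one_\cT(-i\nabla)\oplus0$. The
transported charges of $\Psi\in\cH$ are
\begin{equation}
Q^{\inf}_\cT(\Psi):=\liminf_{R\to\infty}\,\liminf_{t\to\infty}\,
\big\|T_\cT F_R\,e^{-itH_g}\Psi\big\|^2
\end{equation}
and $Q^{\sup}_\cT(\Psi)$, defined with $\limsup$ in both places. The symbol
$Q^\#_\cT$ stands for either of them.

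We fix orthonormal functions
$\vphi_1,\dots,\vphi_m\in C_0^\infty(\RR^3\setminus\{0\})$ and positive integers
$n_1,\dots,n_m$ with sum $N$. The photon cloud prepared at time $-\tau$ is
\begin{equation}\label{cloud}
A(\tau):=e^{-i\tau H_g}e^{i\tau H_0}\,A\,e^{-i\tau H_0}e^{i\tau H_g},
\qquad A:=a^*(\vphi_1)^{n_1}\cdots a^*(\vphi_m)^{n_m} .
\end{equation}

\subsubsection{The Charge to Leading Order}

For $f\in C_0^\infty(\RR^3\setminus\{0\})$, let
$b_f(p,r):=r^2\int_{S^2}\hat\rho(p,r\theta)f(r\theta)\,d^2\theta$ if $r>0$, and
$b_f(p,r):=0$ otherwise. The map $r\mapsto b_f(\cdot,r)$ lies in
$C_0^K[\RR;L^2(\RR^3)]$. By the theorems of Plancherel and Fubini,
$b_f(p,\cdot)$ thus lies in the Sobolev space $H^K(\RR)$ for almost every $p$,
and we use its $C^1$ representative. In polar coordinates, the two
distributions of \cite{BKZ} read
\begin{align}
\la L^p_\infty,f\ra
&:=2\pi\int\delta\big(p^2-E_0-\omega(k)\big)\,\hat\rho(p,k)f(k)\,d^3k
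\ =\ 2\pi\,b_f(p,p^2-E_0), \label{Linf}\\
\la L^p_0,f\ra
&:=\int\frac{-i\,\hat\rho(p,k)f(k)\,d^3k}{p^2-E_0-\omega(k)+i0}
\ =\ \lim_{\eta\searrow0}\int_\RR\frac{-i\,b_f(p,r)\,dr}{p^2-E_0-r+i\eta}.
\label{Lzero}
\end{align}

\begin{theorem}[Bach, Klopp, Zenk]\label{thm-BKZ}
Assume Hypotheses~\ref{H1} and \ref{H2}, and let $\mu:=1-1/K$. Then, as
$g\to0$,
\begin{equation}\label{BKZ}
Q^\#_\cT\big(A(\tau)\gs\big)
\ =\ g^2\,n_1!\cdots n_m!\,\sum_{j=1}^m n_j\int_\cT|\la L^p,\vphi_j\ra|^2\,d^3p
\ +\ \cO(g^{2+\mu})
\end{equation}
for every measurable $\cT\subseteq\RR^3$, in each of the following cases:
\begin{itemize}
\item[(i)] $\tau>g^{-1/K}$ and $L^p=L^p_\infty$;
\item[(ii)] $0\le\tau<g^\mu$ and $L^p=L^p_0$.
\end{itemize}
\end{theorem}

The sum in \eqref{BKZ} expresses additivity in the photons, and the delta
function in \eqref{Linf} is Einstein's relation \eqref{einstein}. We obtain
Theorem~\ref{thm-BKZ} from a statement that needs no case distinction. Let
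$h:=-\Delta-E_0$ from now on, and define, for $-\infty<\tau\le\infty$,
\begin{gather}
v_j(s):=\int e^{-is\omega(k)}\vphi_j(k)\,\rho(\cdot,k)\,d^3k,\qquad
w_j^\tau:=\int_{-\tau}^\infty e^{ish}v_j(s)\,ds, \label{vw}\\
q_\cT(\tau):=n_1!\cdots n_m!\,\sum_{j=1}^m n_j\int_\cT|\hat w_j^\tau(p)|^2\,d^3p .
\label{q}
\end{gather}
We shall see that $\|v_j(s)\|=\cO(\la s\ra^{-K})$. So $w_j^\tau\in L^2(\RR^3)$
is well defined, and $q_\cT(\tau)$ is bounded uniformly in $g$, $\tau$, and
$\cT$.

\begin{theorem}\label{thm-main}
Assume Hypotheses~\ref{H1} and \ref{H2}. There are $g_0>0$ and $C<\infty$ such
that, for $0<g\le g_0$, all $\tau\in\RR$, and all measurable
$\cT\subseteq\RR^3$,
\begin{equation}\label{main}
\big|\,Q^\#_\cT\big(A(\tau)\gs\big)-g^2\,q_\cT(\tau)\,\big|\ \le\ C\,g^3 .
\end{equation}
\end{theorem}

The larger error in \eqref{BKZ} arises only when $q_\cT(\tau)$ is replaced by
$q_\cT(\infty)$ or $q_\cT(0)$.

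\subsubsection{Comparison to Earlier Work}

The proof in \cite{BKZ} expands the Heisenberg evolution of the cloud, truncates
the resulting integral at time $g^{-1/K}$, and expands twice more. It controls
the ground state by almost analytic extensions, together with bounds on high
powers of $H_f$ relative to powers of $H_g$. None of the truncation, the further
expansions, or these tools appears below. We do take over from \cite{BKZ} the
formula for the commutator of $W$ with the cloud and its decay in time, the use
of the dispersion of the free electron, the treatment of the limits
$t,R\to\infty$, and the orthogonality relation behind additivity.

Zenk \cite{Zenk} and Griesemer and Zenk \cite{GZ} later studied more realistic
Hamiltonians. In \cite{Zenk} the observation time is tied to the coupling
constant, and in \cite{GZ} ionization is defined as the failure to relax to the
ground state. Both papers again rely on estimates for high powers of the field
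energy. Our argument uses the spatial decay of $G$, and we make no claim about
their models. The device of leaving out soft photons when estimating a cloud
occurs, for the field energy, in \cite{Zenk}.

Integrating the defect of an approximate solution is the idea of Cook's method
\cite{Cook}. Deriving the decay of a boson number distribution from a recursion
implied by the eigenvalue equation is also known; see Mitrouskas and Pickl
\cite{MP} for the Bose gas. Lemma~\ref{lem-gs} is a particularly simple instance
of that idea. For exponential moments of the boson number in the spin-boson
model, obtained by probabilistic means, see \cite{HHL}.

\section{Approximate Solution and Photoelectric Effect}\label{sec-proof}

Fix $\eps\in(0,1]$ such that all $\vphi_j$ vanish on $\{|k|<\eps\}$, and let
\begin{equation}
\cN:=\int_{|k|\ge\eps}a^*(k)a(k)\,d^3k,\qquad M:=H_0-E_0+1,\qquad
\cD:=\dom[\,2^\cN M\,].
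\end{equation}
The operators $\cN$, $H_f$, and $M$ commute, and $M\ge H_f+1$, because
$E_0\le\la\Phi_0|H_g\Phi_0\ra=e_0$. We assume Hypotheses~\ref{H1} and \ref{H2}
and $0<g\le\eps/16$ throughout. Constants $C$ do not depend on $g$, $\tau$,
$\cT$, $R$, or time.

If $f$ vanishes on $\{|k|<\eps\}$, then $a^*(f)$ maps the eigenspace
$\{\cN=n\}$ into $\{\cN=n+1\}$, with norm at most $\sqrt{n+1}\,\|f\|$. For
$l\le N$ such functions, therefore,
\begin{equation}\label{create}
\|a^*(f_1)\cdots a^*(f_l)\,\Psi\|\ \le\ C\,\|f_1\|\cdots\|f_l\|\,\|2^\cN\Psi\| .
\end{equation}

We now list the estimates proved in Sect.~\ref{sec-tech}. Lemma~\ref{lem-W}
states that, for $\Psi\in\cD$, $\psi\in L^2(\RR^3)$, and $\xi\in\cF^{(N-1)}$,
\begin{equation}\label{in-W}
\|2^\cN W\Psi\|\le C\,\|2^\cN M\Psi\|,\qquad
\|W(\psi\otimes\xi)\|\le C\,\|\la x\ra^{-\gamma}\psi\|\,\|\xi\| .
\end{equation}
Lemma~\ref{lem-gs} states that
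\begin{equation}\label{in-gs}
\gs\in\cD,\qquad \|2^\cN(\gs-\Phi_0)\|\le C\,g .
\end{equation}
Finally, let $V_j(s):=\int e^{-is\omega(k)}\vphi_j(k)\,G(k)^*\,d^3k$, so that
$V_j(s)(0\oplus1)=v_j(s)$ by \eqref{rho}. Lemma~\ref{lem-el} states that
\begin{equation}\label{in-el}
\|v_j(s)\|\le\|V_j(s)\|\le C\la s\ra^{-K},\qquad
\int_\RR\int_\RR\big\|\la x\ra^{-\gamma}e^{it\Delta}v_j(s)\big\|\,dt\,ds\le C .
\end{equation}

The approximate solution is built from the freely evolving cloud and the clouds
with one photon removed,
\begin{equation}
A_t:=\prod_{l=1}^m a^*(e^{-it\omega}\vphi_l)^{n_l},\qquad
A^{(j)}_t:=n_j\prod_{l=1}^m a^*(e^{-it\omega}\vphi_l)^{n_l-\delta_{jl}} .
\end{equation}
Note that $A_t=e^{-itH_0}Ae^{itH_0}$. As the $\vphi_j$ are orthonormal,
\begin{equation}\label{orth}
\big\la A^{(j)}_t\Omega\,\big|\,A^{(l)}_t\Omega\big\ra
\ =\ \delta_{jl}\;n_j\;n_1!\cdots n_m! .
\end{equation}
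The absorption of one photon is described by
\begin{equation}\label{U}
U(t):=\sum_{j=1}^m u_j(t)\otimes A^{(j)}_t\Omega,\qquad
u_j(t):=-i\int_{-\tau}^t e^{-i(t-s)h}\,v_j(s)\,ds .
\end{equation}

\begin{theorem}\label{thm-approx}
For all $\tau\in\RR$ and $t\ge-\tau$,
\begin{equation}\label{approx}
\big\|e^{-it(H_g-E_0)}A(\tau)\gs-A_t\gs-g\,U(t)\big\|\ \le\ C\,g^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $H:=H_g-E_0$ and $S_t:=\sum_jV_j(t)\otimes A^{(j)}_t$. We apply
$i\partial_t-H$ to $A_t\gs$ and to $U(t)$.

By \eqref{create}, $A_t2^{-\cN}$ is a bounded operator which is $C^1$ in $t$.
If $\Psi\in\dom[H_0]$ has finitely many photons, the canonical commutation
relations give $A_t\Psi\in\dom[H_0]$, $[H_0,A_t]\Psi=i\partial_tA_t\Psi$, and
$[W,A_t]\Psi=S_t\Psi$. That is,
\[
HA_t\Psi\ =\ A_tH\Psi+i\partial_tA_t\Psi+g\,S_t\Psi .
\]
Such vectors are dense in $\cD$ for the norm $\|2^\cN M\Psi\|$. Both $A_t\Psi$
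and the right side are continuous in this norm, by \eqref{create} and
\eqref{in-W}. Since $H$ is closed, the identity extends to $\cD$. For
$\Psi=\gs$ it becomes
\begin{equation}\label{defect1}
(i\partial_t-H)\,A_t\gs\ =\ -g\,S_t\gs .
\end{equation}

Next, $v_j$ is $C^1$, and hence so is $u_j$, as the substitution $s\mapsto t-s$
in \eqref{U} shows. Since $e^{ith}u_j(t)$ is $C^1$ as well, we have
$u_j(t)\in\dom[h]$ and $(i\partial_t-h)u_j=v_j$. Moreover,
$(i\partial_t-H_f)A_t^{(j)}\Omega=0$ and
$\sum_jv_j(t)\otimes A^{(j)}_t\Omega=S_t\Phi_0$. Thus
\begin{equation}\label{defect2}
(i\partial_t-H)\,U(t)\ =\ S_t\Phi_0-g\,WU(t) .
\end{equation}

Set $X(t):=A_t\gs+g\,U(t)$. At $t=-\tau$, the vector $e^{itH}X(t)$ equals
$A(\tau)\gs$. Integrating its derivative, which is given by \eqref{defect1} and
\eqref{defect2}, we obtain
\begin{equation}\label{duhamel}
e^{itH}X(t)-A(\tau)\gs
\ =\ i\int_{-\tau}^te^{irH}\big\{g\,S_r(\gs-\Phi_0)+g^2\,WU(r)\big\}\,dr .
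\end{equation}
By \eqref{create}, \eqref{in-gs}, and \eqref{in-el}, we have
$\|S_r(\gs-\Phi_0)\|\le Cg\la r\ra^{-K}$. By \eqref{in-W} and \eqref{in-el},
\[
\int_{-\tau}^\infty\|WU(r)\|\,dr\ \le\ C\sum_{j=1}^m\int_\RR\int_\RR
\big\|\la x\ra^{-\gamma}e^{i(r-s)\Delta}v_j(s)\big\|\,ds\,dr\ \le\ C .
\]
So the right side of \eqref{duhamel} has norm at most $Cg^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-main}}]
We apply $T_\cT F_R$ to the two explicit terms in \eqref{approx}. The projection
$F_R$ acts on the electron only and tends to zero strongly, so \eqref{create}
gives
\begin{equation}\label{lim1}
\sup_t\|T_\cT F_RA_t\gs\|\ \le\ C\,\|F_R\,2^\cN\gs\|\ \longrightarrow\ 0
\qquad(R\to\infty).
\end{equation}
Now fix $R$ and let $t\to\infty$. Then $\|u_j(t)+ie^{-ith}w_j^\tau\|\to0$.
Furthermore, $\one_{\{|x|<R\}}e^{-ith}\to0$ strongly, by the dispersive bound
\eqref{disp} applied on the dense subspace $L^1\cap L^2$. Since $e^{-ith}$ commutes
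with $\one_\cT(-i\nabla)$, it follows that
$\|T_\cT F_R\,u_j(t)\|^2\to\int_\cT|\hat w_j^\tau|^2\,d^3p$. By \eqref{orth},
\begin{equation}\label{lim2}
\lim_{t\to\infty}\|T_\cT F_R\,U(t)\|^2\ =\ q_\cT(\tau) .
\end{equation}
Together, \eqref{approx}, \eqref{lim1}, and \eqref{lim2} yield
$|Q^\#_\cT(A(\tau)\gs)^{1/2}-g\,q_\cT(\tau)^{1/2}|\le Cg^2$. This implies
\eqref{main}, because $q_\cT(\tau)\le C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-BKZ}}]
By \eqref{in-el}, we have $\|w_j^\tau-w_j^\infty\|\le C\tau^{1-K}\le Cg^\mu$ in
Case~(i), and $\|w_j^\tau-w_j^0\|\le C\tau\le Cg^\mu$ in Case~(ii). At the cost
of $\cO(g^{2+\mu})$, we may thus replace $q_\cT(\tau)$ in \eqref{main} by
$q_\cT(\infty)$ or $q_\cT(0)$, respectively. To identify these numbers, we write
\eqref{vw} in polar coordinates. For almost every $p$,
\begin{equation}
\hat w_j^\tau(p)\ =\ \int_{-\tau}^\infty e^{is(p^2-E_0)}
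\Big(\int_\RR e^{-isr}\,b_{\vphi_j}(p,r)\,dr\Big)\,ds .
\end{equation}
The inner integral is an integrable function of $s$, since
$b_{\vphi_j}(p,\cdot)\in H^K(\RR)$. For $\tau=\infty$, Fourier inversion gives
$\hat w_j^\infty(p)=\la L^p_\infty,\vphi_j\ra$. For $\tau=0$, we insert a factor
$e^{-\eta s}$, integrate over $s$ first, and let $\eta\searrow0$. This gives
$\hat w_j^0(p)=-\la L^p_0,\vphi_j\ra$. In view of \eqref{q}, both cases of
\eqref{BKZ} follow.
\end{proof}

\section{Auxiliary Estimates}\label{sec-tech}

It remains to prove \eqref{in-W}--\eqref{in-el}. Let
$\Theta:=\la x\ra^\gamma\oplus1$. The definition of $J$, the inequality
$\la x\ra^\gamma\le C(1+|x|^\gamma)$, and passing to adjoints show that
\begin{equation}\label{weights}
\|G(k)\Theta\|+\|G(k)^*\Theta\|+\|\Theta\,G(k)^*\|\ \le\ C\,J(k) .
\end{equation}
We begin with the interaction. The first bound below is the usual relative
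bound for field operators, see \cite{BFS}.

\begin{lemma}\label{lem-W}
For $\Psi\in\dom[H_0]$,
\begin{equation}\label{standard}
\|W\Psi\|\ \le\ 2\,\|(H_f+1)^{1/2}\Psi\| .
\end{equation}
In particular, $\|W\Psi\|\le2\|M\Psi\|$. Moreover, \eqref{in-W} holds.
\end{lemma}

\begin{proof}
Let $I:=\int\|G(k)\|\,\|a(k)\Psi\|\,d^3k$. Hypothesis~\ref{H1} and the
Cauchy--Schwarz inequality give $I\le\|H_f^{1/2}\Psi\|$. The annihilation part
of $W\Psi$ has norm at most $I$. By the commutation relations, the creation part
has squared norm at most $\|\Psi\|^2+I^2$. This proves \eqref{standard}.

Since $W$ changes $\cN$ by at most one,
\[
\|2^\cN W\Psi\|^2\ \le\ \sum_{n\ge0}4^n\,\|W\one_{\{|\cN-n|\le1\}}\Psi\|^2
\ \le\ 4\sum_{n\ge0}4^n\,\|\one_{\{|\cN-n|\le1\}}M\Psi\|^2
\ \le\ C\,\|2^\cN M\Psi\|^2 .
\]
For $\xi\in\cF^{(N-1)}$, the definition of $a^*$ and $a$ gives
\[
\|W(\psi\otimes\xi)\|^2\ \le\ N\,\|\xi\|^2
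\int\big(\|G(k)\psi\|^2+\|G(k)^*\psi\|^2\big)\,d^3k ,
\]
and the integral is at most $C\|\la x\ra^{-\gamma}\psi\|^2$ by \eqref{weights}.
\end{proof}

Next we turn to the ground state.

\begin{lemma}\label{lem-gs}
For $0<g\le\eps/16$, we have $\gs\in\cD$ and $\|2^\cN(\gs-\Phi_0)\|\le Cg$.
\end{lemma}

\begin{proof}
Let $\Pi_n:=\one_{\{\cN\ge n\}}$ and $y_n:=\|M\Pi_n\gs\|$. The eigenvalue
equation reads $(H_0-E_0)\gs=-gW\gs$. It implies $y_0\le1+2gy_0$, so $y_0\le2$.
For $n\ge1$, we have $H_0-E_0\ge\eps$ on the range of $\Pi_n$, and
$\Pi_nW\gs=\Pi_nW\Pi_{n-1}\gs$. Hence
\begin{equation}\label{recursion}
y_n\ \le\ \frac2\eps\,\|\Pi_n(H_0-E_0)\gs\|
\ =\ \frac{2g}\eps\,\|\Pi_nW\Pi_{n-1}\gs\|\ \le\ \frac{4g}\eps\,y_{n-1} .
\end{equation}
Summing a geometric series, we get
$\|2^\cN M\Pi_1\gs\|\le\sum_{n\ge1}2^ny_n\le32g/\eps$. Thus $\gs\in\cD$ and,
since $\Pi_1\Phi_0=0$,
\[
\|2^\cN(\gs-\Phi_0)\|\ \le\ \|\gs-\Phi_0\|+32g/\eps .
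\]
To bound the first term, note that
$|e_0|\,\|P_c\gs\|\le\|(H_0-E_0)\gs\|\le4g$. With $c:=\la\Phi_0|\gs\ra\in[0,1]$,
Hypothesis~\ref{H2} now gives
\[
1-c\ \le\ \|\gs-c\,\Phi_0\|\ \le\ \|P_c\gs\|+\|P_\Omega^\perp\gs\|\ \le\ Cg ,
\]
and therefore $\|\gs-\Phi_0\|\le Cg$.
\end{proof}

The last lemma concerns the electron alone. It uses the dispersive bound for the
free Schr\"odinger group on $\RR^3$ \cite[Thm.~IX.30]{RS2}: if $1\le\ell\le2$,
$1/\ell+1/\ell'=1$, and $t\ne0$, then
\begin{equation}\label{disp}
\|e^{it\Delta}\psi\|_{L^{\ell'}}\ \le\ |t|^{-3(1/\ell-1/2)}\,\|\psi\|_{L^\ell} .
\end{equation}
Hypothesis~\ref{H1} controls derivatives in $k$ and weights in $x$ separately,
and the proof needs no mixed bounds.

\begin{lemma}\label{lem-el}
The estimates \eqref{in-el} hold.
\end{lemma}

\begin{proof}
In polar coordinates, $V_j(s)=\int_0^\infty e^{-isr}\,\Gamma_j(r)\,dr$, where
\[
\Gamma_j(r):=r^2\int_{S^2}\vphi_j(r\theta)\,G(r\theta)^*\,d^2\theta
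\]
is of class $C^K$ and has compact support in $(0,\infty)$. Integrating by parts
$K$ times proves the first estimate.

The function $v_j$ is the Fourier integral of
$\beta_j(r):=\Gamma_j(r)(0\oplus1)$, which lies in $C_0^K[\RR;L^2(\RR^3)]$. By
\eqref{weights} and the Cauchy--Schwarz inequality on $S^2$,
\[
\int\|\la x\ra^\gamma\beta_j(r)\|^2\,dr
\ \le\ C\int|k|^2\,|\vphi_j(k)|^2\,J(k)^2\,d^3k\ <\ \infty .
\]
By Plancherel's theorem, both $\la s\ra^Kv_j$ and $\la x\ra^\gamma v_j$ are
thus square integrable in $(s,x)$. Put $\sigma:=2\gamma/3>1$. Since
$\la s\ra^{K/3}\la x\ra^\sigma\le\la s\ra^K+\la x\ra^\gamma$, the function
$\la s\ra^{K/3}\la x\ra^\sigma v_j$ is square integrable, too. As $K\ge2$, we
have $\la s\ra^{-K/3}\in L^2(\RR)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{source}
\int_\RR\|\la x\ra^\sigma v_j(s)\|\,ds\ <\ \infty .
\end{equation}

Choose $1<\kappa<\min\{\sigma,3/2\}$ and let $1/\ell:=1/2+\kappa/3$. Then
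$\la x\ra^{-\sigma}\in L^{3/\kappa}(\RR^3)$. By H\"older's inequality,
multiplication by this function is bounded from $L^2$ to $L^\ell$ and from
$L^{\ell'}$ to $L^2$. Using \eqref{disp} for $|t|\ge1$ and unitarity for
$|t|\le1$, we find
\[
\|\la x\ra^{-\gamma}e^{it\Delta}v_j(s)\|
\ \le\ \|\la x\ra^{-\sigma}e^{it\Delta}v_j(s)\|
\ \le\ C\,\la t\ra^{-\kappa}\,\|\la x\ra^\sigma v_j(s)\| .
\]
By \eqref{source} and $\kappa>1$, the right side is integrable over
$(t,s)\in\RR^2$.
\end{proof}

\end{document}
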